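\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Invariant Subspaces of a Single Vector Field]
{Invariant Subspaces of a Single Difference-Coupled Vector Field on a Graph Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A difference-coupled vector field on a graph is built from an internal dynamics $g$, a coupling function $h$, and a coupling strength $\eps$. Neuberger, Sieben and Swift found the subspaces that are invariant under all members of each of four classes of such vector fields. We find the invariant subspaces of one vector field. Suppose that $g$ is smooth and satisfies two explicit conditions, which fail only in infinite codimension. Then for every nonconstant smooth $h$, every connected graph, and all but finitely many $\eps$, the invariant subspaces are exactly the synchrony and anti-synchrony subspaces that satisfy a balance condition determined by $g$ and $h$. Homogeneous coupling functions lead to a new balance condition. For scalar analytic cells it is enough that $g$ is not affine and that $g$ and $h$ are not both polynomials. Examples show that the exceptional coupling strengths and the conditions on $g$ cannot be omitted. We apply the results to van der Pol oscillators.
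\end{abstract}

\maketitle

\section{Introduction}

A network of identical cells can have invariant subspaces that its symmetry does not explain. Stewart, Golubitsky and Pivato \cite{SGP} showed that the synchrony subspaces invariant under all admissible vector fields are the balanced ones. Neuberger, Sieben and Swift \cite{NSS} studied the smaller set of \emph{difference-coupled} vector fields
\begin{equation}\label{field}
f^\eps_i(x)=g(x_i)+\eps\sum_{j\in N(i)}h(x_j-x_i),\qquad x_i\in\R^k,
\end{equation}
on a connected graph, with $\eps$ absorbed into $h$. They considered four classes: all such fields, those with $h(0)=0$, those with $g$ and $h$ odd, and those with $g$ odd and $h$ linear. Their main theorem \cite[Theorem 5.2]{NSS} describes the subspaces invariant under \emph{every} member of a class in terms of balanced, exo-balanced, odd-balanced and linear-balanced partitions.

Aguiar and Dias \cite{AD} extended the description of invariant synchrony and anti-synchrony subspaces to weighted networks, again for whole classes of vector fields. The closest result to ours is due to Nijholt, Sieben and Swift \cite[Proposition 4.1]{NiSS}. They fix a linear coupling and find the subspaces that are invariant for every $g$ in a class. There are also results for a generic admissible vector field on a fixed network. Amorim and Manoel \cite{AM} treat its invariant synchrony subspaces when the network is regular, and Joly and Percie du Sert \cite{JP} treat the synchrony patterns of its individual solutions. These results concern equations $x_i=x_j$, and their genericity refers to the much larger space of all admissible fields.

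In this paper $g$ and $h$ are both fixed, as they are in a model, and we ask for all the linear subspaces invariant under $f^\eps$. The answer is needed, for instance, to list the subspaces to which the bifurcation lemma of \cite{BLIS} can be applied. The proofs in \cite{NSS,NiSS} test a subspace against many choices of $g$. With one vector field this is impossible, and the two terms of Equation~(\ref{field}) can cancel each other in directions transverse to the subspace.

Our main Theorem~\ref{main} shows that such cancellation happens for only finitely many $\eps$, and lists the invariant subspaces for all other $\eps$. It applies in every cell dimension when $g$ is \emph{rigid} and \emph{free}. These are conditions on the Taylor series of $g$ alone, and they hold outside a set of infinite codimension. The same $g$ then works for every graph and every nonconstant smooth $h$. The theorem also covers rigid $g$ of low degree, under a condition on $h$. For scalar analytic cells it covers all non-affine $g$, unless $g$ and $h$ are both polynomials. The list contains the four types of subspaces from \cite{NSS}, and a fifth type that occurs for homogeneous coupling such as $h(y)=y^3$. As a consequence, each of the four classes contains one polynomial pair $(g,\eps h)$ that has exactly the invariant subspaces of the whole class, on all graphs at once.

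One would like to have the same conclusion for every $\eps\ne0$, or at least for every rigid $g$. We show that both statements are false. For each non-affine $g$, some $h$ has a nonzero exceptional strength. For $g(x)=x^3+x^5$, some graph and some $h$ have a whole interval of them.

The proof regards the pairs $(W,\eps)$ with $W$ invariant as a complex algebraic set. A component on which $\eps$ varies must reach $\eps=0$, where the cells are uncoupled. An expansion to third order in $\eps$, together with the positivity of the degrees in the graph, shows that $W$ cannot move along this component. Finally, we apply the theorem to the van der Pol systems of \cite{NSS}.

\section{Graph Networks and Internal Dynamics}

This section fixes the notation and introduces the hypotheses of the main theorem.

\subsection{Vector Fields and Polydiagonal Subspaces}

A \emph{graph network} $G$ is a connected simple graph with cells $1,\ldots,n$, where $n\ge2$. The set of neighbors of $i$ is $N(i)$. The cell phase space is $V=\R^k$, and $U=\C^k$ is its complexification. For a map $\gamma$ on $V$ or $U$ we write
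\[
\gamma^\times(x)_i:=\gamma(x_i),\qquad C_\gamma(x)_i:=\sum_{j\in N(i)}\gamma(x_j-x_i).
\]
Thus $f^\eps=g^\times+\eps C_h$. A linear subspace $W$ is \emph{$f$-invariant} if $f(W)\subseteq W$. Smooth means $C^\infty$, and for smooth $f$ invariance is the same as invariance under the flow.

\begin{definition}
A \emph{signed partition} consists of a possibly empty set $Z$ of \emph{zero cells}, a partition of the other cells into \emph{blocks}, and signs $\sigma_i=\pm1$. We require $\sigma_j=1$ for $j\in Z$, and $\sigma_{i_A}=1$ for a chosen \emph{base cell} $i_A$ of each block $A$. Its \emph{polydiagonal subspace} consists of the points
\[
x_j=0\quad(j\in Z),\qquad x_i=\sigma_ia_A\quad(i\in A),
\]
where each $a_A$ ranges over the cell phase space. It is a \emph{synchrony subspace} if $Z=\emptyset$ and all signs are positive. It is \emph{matched} if every block contains both signs.
\end{definition}

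A block of a matched subspace is the union of two matched classes in the terminology of \cite{NSS}. The subspace $\{0\}$ has no blocks, so it is matched.

\subsection{Conditions on the Taylor Series}

Let $\hat g=\sum_{m\ge0}g_m$ be the Taylor series at $0$ of a smooth map $g:V\to V$. We regard each homogeneous term $g_m$ as a polynomial map on $U$. The \emph{odd tail} of $g$ is the formal series $g_5+g_7+g_9+\cdots$. For a formal series $p$ and a $k\times k$ matrix $\Phi$, let
\[
(Sp)(x):=p(2x),\qquad [\Phi,p](x):=Dp(x)\Phi x-\Phi p(x),\qquad
\]
\[
[\Phi,p]_0(x):=Dp(0)\Phi x-\Phi p(x).
\]

\begin{definition}\label{conditions}
Let $g,h:V\to V$ be smooth, and let $p=(p^1,\ldots,p^k)$ be the odd tail of $g$.
\begin{enumerate}
\item The map $g$ is \emph{rigid} if $\hat g$ is not affine and every complex subspace of $U^2$ that is invariant under all $g_m^\times$ is polydiagonal.
\item The map $g$ is \emph{free} if the series
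\begin{equation}\label{basis}
x^{\mathbf r}\partial^{\mathbf s}p^c\quad\text{and}\quad S(x^{\mathbf r}\partial^{\mathbf s}p^c),
\qquad |\mathbf r|=|\mathbf s|\le3,\quad 1\le c\le k,
\end{equation}
are linearly independent. Here $\mathbf r$ and $\mathbf s$ are multi-indices.
\item The pair $(g,h)$ is \emph{resonant} if, for some complex matrix $\Phi\ne0$, one of $[\Phi,\hat g]$ and $[\Phi,\hat g]_0$ is a constant plus a linear combination of $\hat h(\pm x)$ and $\hat h(\pm2x)$.
\end{enumerate}
\end{definition}

None of these conditions involves a graph. Rigidity is a statement about two uncoupled cells. It excludes, for example, linear symmetries of $g$ other than $\pm I$.

\begin{example}\label{scalarEx}
Let $k=1$. The line spanned by $(1,c)$ is invariant under $x\mapsto x^m$ exactly when $c^m=c$. So $g$ is rigid exactly when $\hat g$ is not affine and $\gcd\{m-1\mid g_m\ne0\}\le2$. A nontrivial combination of the series (\ref{basis}) multiplies the term of degree $m$ by $P(m)+2^mQ(m)$, where $P$ and $Q$ have degree at most $3$ and are not both zero. By Rolle's theorem this function has at most seven real zeros. So $g$ is free if its odd tail has at least eight nonzero terms.
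\end{example}

If a Taylor polynomial of $g$ is rigid and free, then so is $g$. The next result therefore shows that these conditions fail only in infinite codimension.

\begin{prop}\label{generic}
Consider the space of all polynomial maps $V\to V$ of degree at most $N$, or the space of the odd ones. The maps that are not both rigid and free lie in a closed semialgebraic subset of codimension at least $N/4-c_k$, where $c_k$ depends only on $k$.
\end{prop}

\begin{proof}
Fix a nontrivial linear combination of the expressions (\ref{basis}). Apply it to $p(x)=\ell(x)^me_c$, where $\ell$ is a linear form and $e_c$ is a coordinate vector. For suitable $c$, $\ell$ and $x$ with $\ell(x)=1$, the value at $x$ is a function $P(m)+2^mQ(m)$ as in Example~\ref{scalarEx}. So the vanishing of this combination is a nontrivial linear condition on $g_m$ for all but seven odd $m\ge5$.

Next fix a complex subspace $W\subseteq U^2$ and an odd $m\ge3$. Suppose that $W$ is invariant under $\gamma^\times$ for all real homogeneous $\gamma$ of degrees $m$ and $m+2$, and hence for all complex ones. Let $R\subseteq\C^2$ be spanned by the pairs $(\ell(x),\ell(y))$ with $(x,y)\in W$ and $\ell\in U^*$. Then $W\subseteq R\otimes U$, and $W$ contains $(\ell(x)^m,\ell(y)^m)\otimes U$. If $R=\C^2$, these pairs do not lie on finitely many lines, because $U^*\times W$ is irreducible. Their $m$th powers then span $\C^2$, and $W=U^2$. If $R$ is a line, then $W=R\otimes U$. If this line is spanned by $(1,c)$, then $c^m=c=c^{m+2}$, so $c\in\{0,\pm1\}$. In every case $W$ is polydiagonal. So the invariance of a fixed non-polydiagonal $W$ imposes a nontrivial linear condition on each of $(g_3,g_5),(g_7,g_9),\ldots$.

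The linear combination and the subspace $W$ vary in semialgebraic sets whose dimensions depend only on $k$. Affine maps are not free, so they have already been counted. The result follows by taking the union of the linear subspaces above and then its closure.
\end{proof}

\section{Signed Partitions and a Fixed Coupling Function}

We now decide which polydiagonal subspaces are invariant under one coupling term $C_h$. No regularity of $h$ is needed in this section.

\subsection{Balance Conditions}

Fix a signed partition. For a cell $i$ and a block $B$, let $d_B^\pm(i)$ be the number of neighbors $j\in B$ of $i$ with $\sigma_j=\pm\sigma_i$. Put $d_B:=d_B^++d_B^-$ and $\delta_B:=d_B^+-d_B^-$. For $i$ in a block $A$, let $O(i)$ be the set of neighbors of $i$ in $A$ with the opposite sign, and let
\[
o(i):=|O(i)|,\qquad z(i):=|N(i)\cap Z|,\qquad u(i):=|N(i)\setminus A|.
\]

\begin{definition}
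A synchrony subspace is \emph{exo-balanced} if $d_B$ is constant on $A$ for all blocks $A\ne B$. It is \emph{balanced} if this also holds for $A=B$.

A matched subspace for which every $\delta_B$ vanishes on $Z$ is
\begin{enumerate}
\item \emph{odd-balanced} if $z$, $o$, and all $d_B^\pm$ with $B\neq A$ are constant on each block $A$;
\item \emph{linear-balanced} if $u+2o$ and all $\delta_B$ with $B\ne A$ are constant on each block $A$;
\item \emph{$\lambda$-balanced}, for $\lambda\in\R$, if $z+\lambda o$ and all $d_B^\pm$ with $B\ne A$ are constant on each block $A$.
\end{enumerate}
\end{definition}

Except for the last one, these are the notions of \cite{NSS} written in terms of blocks.

\begin{example}\label{eight}
Take the path with cells $1,2,3,4$, and add eight cells, each joined to $1$ and $4$. Consider the subspace $\{(a,a,-a,-a,0,\ldots,0)\}$. The pair $(z,o)$ equals $(8,0)$ at cells $1$ and $4$, and $(0,1)$ at cells $2$ and $3$. So the subspace is $8$-balanced, but neither odd-balanced nor linear-balanced.
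\end{example}

\subsection{Invariant Polydiagonal Subspaces}

For odd $h$ and $x$ in any polydiagonal subspace, we have
\begin{equation}\label{couple}
\begin{split}
\sigma_iC_h(x)_i={}&\sum_{B\ne A}\big(d_B^+(i)h(a_B-a_A)-d_B^-(i)h(a_B+a_A)\big)\\
&-z(i)h(a_A)-o(i)h(2a_A)\qquad(i\in A),\\
C_h(x)_j={}&\sum_B\delta_B(j)h(a_B)\qquad(j\in Z).
\end{split}
\end{equation}

\begin{thm}\label{poly}
Let $h:V\to V$ be nonconstant, and let $\Delta\ne\{0\}$ be polydiagonal.
\begin{enumerate}
\item If $\Delta$ is a synchrony subspace, then it is $C_h$-invariant if and only if it is balanced, or it is exo-balanced and $h(0)=0$.
\item If $\Delta$ is $C_h$-invariant and is not a synchrony subspace, then $\Delta$ is matched and $h$ is odd.
\item Let $\Delta$ be matched and $h$ be odd. Then $\Delta$ is $C_h$-invariant if and only if it is
\begin{itemize}
\item linear-balanced, when $h$ is additive;
\item $\lambda$-balanced, when $h$ is not additive and $h(2y)=\lambda h(y)$ for all $y$;
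\item odd-balanced, in all other cases.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
(1) Invariance means that $\sum_B(d_B(i)-d_B(i'))h(a_B-a_A)$ vanishes identically for all $i,i'\in A$. Varying one $a_B$ with $B\ne A$ gives $d_B(i)=d_B(i')$. The remaining condition is $(d_A(i)-d_A(i'))h(0)=0$.

(2) Call a cell \emph{tied} if it is a zero cell or its block contains both signs. Tied cells exist. If a vector $(t_iv)_i$ with $v\ne0$ lies in $\Delta$, then $t_i=0$ on $Z$ and on every block with both signs on which all $t_i\ge0$. Applying this to $C_h(0)=(|N(i)|h(0))_i$ gives $h(0)=0$.

Suppose that a block $B$ has only positive signs. Take $x\in\Delta$ supported on $B$ with $h(a_B)\ne0$. Then $C_h(x)_i=d_B(i)h(a_B)$ for $i\notin B$, so no tied cell is adjacent to $B$. Since $G$ is connected, all cells are tied, and $\Delta$ is matched.

Let $e$ be the even part of $h$, and suppose that $e\ne0$. The subspace $\Delta$ is invariant under $C_e(x)=(C_h(x)+C_h(-x))/2$. If $x$ is supported on a block $B$, then $C_e(x)_i=d_B(i)e(a_B)$ for $i\notin B$. So $B$ has no outside neighbors and contains all the cells. Now $C_e(x)_i=o(i)e(2a_B)$ forces $o=0$, which contradicts connectedness.

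(3) By Equation~(\ref{couple}), the zero cells give exactly the condition that all $\delta_B$ vanish on $Z$. It remains to decide when $\sigma_iC_h(x)_i$ is independent of $i\in A$. For additive $h$ this expression is
\[
\sum_{B\ne A}\delta_B(i)h(a_B)-(u(i)+2o(i))h(a_A),
\]
which gives the first case.

Assume that $h$ is not additive and $\Delta$ is invariant. Let $i,i'\in A$, $B\ne A$, and $\nu^\pm:=d_B^\pm(i)-d_B^\pm(i')$. Then $\nu^+h(b-a)-\nu^-h(b+a)$ does not depend on $b$. Taking $a=0$ gives $\nu^+=\nu^-$. If this number is nonzero, then $h(a+b)+h(a-b)=2h(a)$ for all $a,b$. This is Jensen's equation, and with $h(0)=0$ it implies additivity. Hence $\nu^\pm=0$. When all these differences vanish, invariance is equivalent to
\[
(z(i)-z(i'))h(a)+(o(i)-o(i'))h(2a)=0
\]
for all $a$ and all $i,i'$ in a common block. This gives the other two cases.
\end{proof}

\section{Exclusion of Non-Polydiagonal Subspaces}

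In this section we show that other invariant subspaces occur for only finitely many coupling strengths. The main theorem follows at the end.

\subsection{Uncoupled Cells}

The first lemma uses the row reduction argument of \cite[Proposition 5.1]{NSS}. The second adapts the Goursat--Ribet argument for subdirect products of perfect groups. Powers and products of vectors in $\C^n$ are taken entrywise.

\begin{lem}\label{power}
Let $m\ge2$. A subspace of $\C^n$ or $\R^n$ that is invariant under $x\mapsto x^m$ is defined by equations $x_i=0$ and $x_i=\zeta x_j$ with $\zeta^{m-1}=1$. In the real case it is polydiagonal.
\end{lem}

\begin{proof}
Write each leading variable as $x_i=\sum_jc_jx_j$ in terms of the free variables. Invariance gives the polynomial identity $(\sum_jc_jx_j)^m=\sum_jc_jx_j^m$. So at most one $c_j$ is nonzero, and $c_j^m=c_j$.
\end{proof}

\begin{lem}\label{uncoupled}
If $g$ is rigid, then every complex subspace $W\subseteq U^n$ that is invariant under all $g_m^\times$ is polydiagonal.
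\end{lem}

\begin{proof}
The projection of $W$ to any set of cells is invariant. Discard the cells on which $W$ vanishes, and keep one cell from each class of the relation ``$x_i=x_j$ on $W$ or $x_i=-x_j$ on $W$.'' By rigidity, $W$ projects onto $U$ for each remaining cell and onto $U^2$ for each pair of them. It suffices to show by induction that the projection $W'$ to any $r\ge3$ remaining cells is $U^r$.

Choose $m\ge2$ and $a$ with $g_m(a)\ne0$. By induction, $W'$ contains vectors $x=(a,0,*,0,\ldots,0)$ and $y=(a,*,0,0,\ldots,0)$. Then
\[
g_m^\times(x+y)-g_m^\times(x)-g_m^\times(y)=\big((2^m-2)g_m(a),0,\ldots,0\big).
\]
So $K:=\{c\in U\mid(c,0,\ldots,0)\in W'\}$ is nonzero. Every $b\in U$ is the first entry of a vector in $W'$. Adding $(c,0,\ldots,0)$ to this vector shows that $g_l(b+c)-g_l(b)\in K$ for all $l$ and all $c\in K$. Thus $\{(b,b')\mid b-b'\in K\}$ is an invariant subspace of $U^2$ that strictly contains the diagonal. Rigidity gives $K=U$. Since $W'$ projects onto the last $r-1$ factors, $W'=U^r$.
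\end{proof}

\subsection{Families of Invariant Subspaces}

Let $\Gr$ be the projective variety of all complex subspaces of $U^n$. For formal series $p=\sum p_m$ and $q=\sum q_m$, define the algebraic set
\[
X(p,q):=\{(W,\eps)\in\Gr\times\C\mid W\text{ is invariant under }p_m^\times+\eps C_{q_m}\text{ for all }m\}.
\]
If a real subspace $W$ is $f^\eps$-invariant, then differentiating $f^\eps(tx)\in W$ at $t=0$ shows that $(W\otimes\C,\eps)\in X(\hat g,\hat h)$.

\begin{definition}
A \emph{family} is an irreducible closed algebraic subset $Y$ of $X(p,q)$ on which $\eps$ is not constant. It is \emph{constant} if $Y=\{W_0\}\times\C$ for some $W_0$.
\end{definition}

Since $\Gr$ is projective, the image of a family in $\C$ is Zariski closed, and so it is all of $\C$. In particular, every family contains a point $(W_0,0)$.

Suppose that $(W_0,0)\in X(p,q)$ and $W_0$ is polydiagonal. Then $p$ is odd if a negative sign occurs, so $\sigma_ip(x_i)=p(\sigma_ix_i)$ for all $i$. The subspaces near $W_0$ are parametrized by
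\[
\sigma_ix_i=\sum_BT_{iB}a_B.
\]
Here $x_{i_A}=a_A$ for the base cells, and the $k\times k$ matrices $T_{iB}$ of the other cells are coordinates on $\Gr$. With $F:=p^\times+\eps C_q$, the equations of $X(p,q)$ are
\begin{equation}\label{chart}
\sigma_iF_i(x)=\sum_BT_{iB}F_{i_B}(x).
\end{equation}
These are identities of formal series in the $a_B$, whose coefficients are polynomials in $T$ and $\eps$. All expansions in $\eps$ below are taken coefficient by coefficient.

Let $T^0$ be the coordinates of $W_0$, and let $c_i:=\sigma_iC_q(x)_i$ for $x\in W_0$. Put $(a_{[i]},c_{[i]}):=(a_A,c_{i_A})$ for $i\in A$, and $(a_{[i]},c_{[i]}):=(0,0)$ for $i\in Z$. If $T_{iB}=T_{iB}^0+\eps\Phi_{iB}+O(\eps^2)$, then the terms of order $\eps$ in Equation~(\ref{chart}) give
\begin{equation}\label{first}
Dp(a_{[i]})\sum_B\Phi_{iB}a_B-\sum_B\Phi_{iB}\,p(a_B)=c_{[i]}-c_i.
\end{equation}
If all variables except one $a_B$ are set to zero, then the left side becomes a constant plus $[\Phi_{iB},p](a_B)$ when $i\in B$, and a constant plus $[\Phi_{iB},p]_0(a_B)$ when $i\notin B$.

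\begin{lem}\label{ift}
Assume that neither $[\Phi,p]$ nor $[\Phi,p]_0$ is constant for any $\Phi\ne0$. Let $Y\subseteq X(p,q)$ be a family containing $(W_0,0)$, with $W_0$ polydiagonal. Then Equation~$(\ref{chart})$ has an analytic solution $T(\eps)$ near $\eps=0$ with $T(0)=T^0$. If $T'(0)=0$, or if $W_0$ is invariant under all $C_{q_m}$, then $Y$ is constant.
\end{lem}

\begin{proof}
By the observation above, the left side of Equation~(\ref{first}) is an injective function of $(\Phi_{iB})$. So we can select finitely many scalar equations from (\ref{chart}) whose Jacobian with respect to $T$ is invertible at $(T^0,0)$. By the implicit function theorem, their solutions near this point form the graph of an analytic map $T(\eps)$. The points with $\eps\ne0$ are dense in $Y$ in the usual topology. So all the equations (\ref{chart}) hold at $T(\eps)$ for a sequence of nonzero $\eps\to0$, and hence for all small $\eps$.

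If $T'(0)=0$, then Equation~(\ref{first}) says that $W_0$ is invariant under all $C_{q_m}$. In that case $T^0$ is a solution for every $\eps$, so $T(\eps)=T^0$ by uniqueness. A nonempty open subset of $Y$ then lies in $\{W_0\}\times\C$. Since $Y$ is irreducible, it is constant.
\end{proof}

\begin{prop}\label{nonres}
If $g$ is rigid and $(g,h)$ is not resonant, then every family in $X(\hat g,\hat h)$ equals $\{W_0\}\times\C$ for a polydiagonal $W_0$.
\end{prop}

\begin{proof}
The family contains a point $(W_0,0)$, and $W_0$ is polydiagonal by Lemma~\ref{uncoupled}. Non-resonance implies the hypothesis of Lemma~\ref{ift}. Set all variables except $a_B$ to zero in Equation~(\ref{first}). The right side becomes a linear combination of $\hat h(0)$, $\hat h(\pm a_B)$ and $\hat h(\pm2a_B)$. Hence $\Phi_{iB}=0$, and Lemma~\ref{ift} applies.
\end{proof}

\subsection{Free Internal Dynamics}

For a resonant pair, Equation~(\ref{first}) can have nonzero solutions. We show that for free $g$ they are all obstructed at second or third order, whatever $h$ and $G$ are.

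\begin{prop}\label{free}
If $g$ is rigid and free and $h$ is smooth, then every family in $X(\hat g,\hat h)$ equals $\{W_0\}\times\C$ for a polydiagonal $W_0$.
\end{prop}

\begin{proof}
Let $p$ and $q$ be the odd tails of $g$ and $h$. The family lies in $X(p,q)$ and contains a point $(W_0,0)$ with $W_0$ polydiagonal. Freeness implies the hypothesis of Lemma~\ref{ift} for $p$. So it suffices to show that the analytic solution has $\Phi_{iB}=0$ for all $i$ and $B$. We may assume that $q\ne0$.

For $0\le r\le3$, let $\M_r$ be the space of formal maps whose components are complex linear combinations of the series (\ref{basis}) with $|\mathbf s|\le r$. It is closed under multiplication by constant matrices. Freeness allows us to compare the coefficients of these series. For a matrix $\Phi\ne0$, put
\[
P_r(x):=D^rp(x)[\Phi x,\ldots,\Phi x].
\]
Then $P_r$ and $SP_r$ are linearly independent modulo $\M_{r-1}$ for $r=1,2,3$. The operators $x^{\mathbf r}\partial^{\mathbf s}$ with $|\mathbf r|=|\mathbf s|=s$ commute with $S$. By the product rule they map $\M_r$ into $\M_{r+s}$ when $r+s\le 3$, and
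\begin{equation}\label{symbol}
D^sP_r(x)[\Phi x,\ldots,\Phi x]\equiv P_{r+s}\pmod{\M_{r+s-1}}.
\end{equation}

We begin with Equation~(\ref{first}), in which $c_i$ is given by Equation~(\ref{couple}) with $q$ in place of $h$. Since $Dp(0)=0$, a zero cell $j$ gives
\begin{equation}\label{zerocell}
\Phi_{jB}\,p=\delta_B(j)\,q.
\end{equation}
Now let $i\in A$, $B\ne A$, and $\nu^\pm:=d_B^\pm(i)-d_B^\pm(i_A)$. Choose $m$ with $q_m\ne0$, so that $m\ge5$ is odd. The left side of Equation~(\ref{first}) has no terms of bidegree $(m-2,2)$ or $(m-3,3)$ in $(a_A,a_B)$. Each bihomogeneous part of $q_m(a_B+a_A)$ is nonzero, as one sees by setting $a_A=a_B$. These two bidegrees therefore give $\nu^++\nu^-=0$ and $\nu^+-\nu^-=0$. So $d_B^\pm$ is constant on $A$. Keeping only the variable $a_B$ now gives $\Phi_{iB}\,p=0$, so $\Phi_{iB}=0$. Keeping only $a_A$, and writing $\Phi_i:=\Phi_{iA}$, gives
\begin{equation}\label{blockcell}
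[\Phi_i,p]=\big(u(i)-u(i_A)\big)q+\big(o(i)-o(i_A)\big)Sq.
\end{equation}

Case 1: Assume that $\delta:=\delta_A(j)\ne0$ for some zero cell $j$ and some block $A$. By Equation~(\ref{zerocell}), $q=\Phi p$ with $\Phi:=\Phi_{jA}/\delta\ne0$. The right side of Equation~(\ref{blockcell}) then lies in $\M_0$, so $\Phi_i=0$ for the cells of every block. Put $a_A=a$ and set the other variables to zero. We have $x_j=\eps\delta\Phi a+O(\eps^2)$. Also $x_i=\sigma_ia+O(\eps^2)$ for $i\in A$, and $x_i=O(\eps)$ for $i\notin A$. Since $p$ and $q$ vanish to order five and $Dq$ is even,
\[
F_j=\eps\delta q(a)-\eps^2\delta\,d_A(j)\,\Phi Dp(a)\Phi a+O(\eps^3).
\]
On the right side of Equation~(\ref{chart}) we have $T_{jB}=O(\eps)$, and the coefficients of $\eps^0$ and $\eps^1$ in $F_{i_B}$ lie in $\M_0$. Since $d_A(j)>0$, it follows that $\Phi Dp(a)\Phi a\in\M_0$. By freeness, every product of two entries of $\Phi$ is zero. This contradicts $\Phi\ne0$.

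Case 2: Assume that all $\delta_B$ vanish on $Z$. Then $\Phi_{jB}=0$ for all zero cells $j$. Suppose that $\Phi:=\Phi_{i'}\ne0$ for a cell $i'$ in some block $A$. Write $*$ for the base cell $i_A$, and put $\alpha:=u(i')-u(*)$ and $\beta:=o(i')-o(*)$. Then
\begin{equation}\label{resonance}
(\alpha+\beta S)q=[\Phi,p]\equiv P_1\pmod{\M_0},
\end{equation}
so $(\alpha,\beta)\ne(0,0)$. Apply $\alpha+\beta S$ to Equation~(\ref{blockcell}), use Equation~(\ref{resonance}), and compare the terms containing first derivatives of $p$. This gives
\[
\alpha\Phi_i=(u(i)-u(*))\Phi,\qquad \beta\Phi_i=(o(i)-o(*))\Phi.
\]
So there are real numbers $\varphi_i$ for $i\in A$, with $\varphi_*=0$ and $\varphi_{i'}=1$, such that
\begin{equation}\label{phi}
\Phi_i=\varphi_i\Phi,\qquad u(i)=u(*)+\alpha\varphi_i,\qquad o(i)=o(*)+\beta\varphi_i.
\end{equation}

We pass to second order. Put $a_A=a$, set the other variables to zero, and write $T_i:=T_{iA}$. The cells outside $A$ have $x_j=O(\eps^2)$. A neighbor of $i\in A$ that lies in $A$ and has the same sign contributes $O(\eps^6)$ to $F_i$. Hence
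\begin{equation}\label{expand}
\sigma_iF_i=p(T_ia)-\eps u(i)q(T_ia)-\eps\sum_{j\in O(i)}(Sq)\big(\tfrac12(T_i+T_j)a\big)+O(\eps^3).
\end{equation}
For $B\ne A$ we have $T_{iB}=O(\eps^2)$ and $F_{i_B}=O(\eps)$. So Equation~(\ref{chart}) reads $\sigma_iF_i=T_iF_*+O(\eps^3)$. Let $E_i$ be the coefficient of $\eps^2$ in $\sigma_iF_i$. Then $E_i-E_*$ is a sum of constant matrices times $p$, $q$ and $Sq$. By Equation~(\ref{resonance}), $(\alpha+\beta S)(E_i-E_*)\in\M_1$. On the other hand, Equations~(\ref{symbol}), (\ref{resonance}) and (\ref{expand}) give
\[
(\alpha+\beta S)E_i\equiv\tfrac12\varphi_i^2(\alpha+\beta S)P_2-u(i)\varphi_iP_2-\tfrac12\sum_{j\in O(i)}(\varphi_i+\varphi_j)SP_2\pmod{\M_1}.
\]
Therefore both
\begin{equation}\label{second}
\tfrac12\alpha\varphi_i^2-u(i)\varphi_i\qquad\text{and}\qquad\beta\varphi_i^2-\sum_{j\in O(i)}(\varphi_i+\varphi_j)
\end{equation}
are independent of $i\in A$.

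The first expression vanishes at $*$. Evaluating it at $i'$ gives $u(i')=\alpha/2$, and hence $u(*)=-\alpha/2$. Both numbers are nonnegative, so $\alpha=0$, and $u=0$ on $A$ by Equation~(\ref{phi}). Since $G$ is connected, $A$ contains all the cells. Also $\beta\ne0$, so $o$ is not constant.

By Equation~(\ref{phi}), $\beta$ times the second expression in (\ref{second}) equals $o(*)^2-\sum_{j\in O(i)}o(j)$. So $\sum_{j\in O(i)}o(j)$ has the same value $\kappa$ for all $i$. Let $o_+>o_-$ be the largest and smallest values of $o$, and let $\varphi_+,\varphi_-$ be the corresponding values of $\varphi$. A cell with $o=o_+$ gives $\kappa\ge o_+o_-$, and a cell with $o=o_-$ gives $\kappa\le o_+o_-$. So equality holds in both. This means that
\begin{equation}\label{extreme}
o(i)=o_\pm\text{ and }j\in O(i)\quad\Longrightarrow\quad\varphi_j=\varphi_\mp.
\end{equation}

We pass to third order. There are no cells outside $A$, so the error in Equation~(\ref{expand}) is $O(\eps^6)$, and $\sigma_iF_i=T_iF_*$ holds exactly. Moreover $Sq=[\Phi,p]/\beta$. So for $r\le3$ the coefficient of $\eps^r$ in $\sigma_iF_i$ lies in $\M_r$. It follows that the coefficient of $\eps^3$ is independent of $i$ modulo $\M_2$. By Equations~(\ref{symbol}) and (\ref{expand}), this coefficient is congruent to
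\[
\Big(\frac{\varphi_i^3}{6}-\frac1{8\beta}\sum_{j\in O(i)}(\varphi_i+\varphi_j)^2\Big)P_3.
\]
Compare a cell with $o=o_+$ to a cell with $o=o_-$. Using (\ref{extreme}) and $o_+-o_-=\beta(\varphi_+-\varphi_-)$, we get
\[
0=\frac{\varphi_+^3-\varphi_-^3}{6}-\frac{(\varphi_+-\varphi_-)(\varphi_++\varphi_-)^2}{8}=\frac{(\varphi_+-\varphi_-)^3}{24}.
\]
This contradicts $o_+>o_-$. Hence all $\Phi_{iB}$ vanish.
\end{proof}

\subsection{Scalar Cells}

For $k=1$, Taylor terms of large degree can replace both rigidity and freeness. The next lemma is a variant of the fact that high powers of non-proportional polynomials are linearly independent, for which see \cite{NS}.

\begin{lem}\label{high}
Let $J$ be an open interval and $K$ a finite-dimensional space of real analytic functions on $J$. Let $\rho_1,\ldots,\rho_r$ be nonzero real analytic functions on $J\times\R^d$, no two of which have a constant ratio. Then for all large $m$, an identity $\sum_l\kappa_l(\eps)\rho_l(\eps,s)^m=0$ with $\kappa_l\in K$ forces all $\kappa_l$ to vanish.
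\end{lem}

\begin{proof}
Choose a point $(\eps_0,s_0)$ at which the $\rho_l$ are nonzero and the differentials $d\rho_l/\rho_l$ are distinct. Restrict all functions to a line $t\mapsto(\eps_0+t,s_0+tv)$ on which the numbers $\lambda_l:=\rho_l'(0)/\rho_l(0)$ are distinct. Choose a basis of $K$ of the form $\psi_b(t)=t^{e_b}(1+O(t))$ with distinct $e_b$. As $m\to\infty$,
\[
m^{e_b}\psi_b(\tau/m)\big(\rho_l(\tau/m)/\rho_l(0)\big)^m\longrightarrow\tau^{e_b}e^{\lambda_l\tau}
\]
for every $\tau$. The limit functions are linearly independent, so some determinant of their values is nonzero. Hence the functions $\psi_b\rho_l^m$ are independent for large $m$.
\end{proof}

\begin{prop}\label{scalar}
Let $k=1$. Assume that $\hat g$ is not affine, and that $\hat g$ and $\hat h$ are not both polynomials. Then $f^\eps$ has a non-polydiagonal invariant subspace for only finitely many real $\eps$.
\end{prop}

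\begin{proof}
In this proof $g_m$ and $h_m$ are the Taylor coefficients, and $C_m$ is the coupling term of $y\mapsto y^m$. Fix $m_0\ge2$ with $g_{m_0}\ne0$.

The real points of $X(\hat g,\hat h)$ with $W$ not polydiagonal form a semialgebraic set. Suppose that its projection to the $\eps$-axis is infinite. By the decomposition of semialgebraic sets into analytic cells \cite{BCR}, it then contains the graph of an analytic map $\eps\mapsto W(\eps)$ on an open interval $J\not\ni0$. This map is injective. Indeed, a subspace that occurs for two values of $\eps$ is invariant under $x\mapsto x^{m_0}$, so it is polydiagonal by Lemma~\ref{power}. We will contradict this injectivity.

Let $d:=\dim W(\eps)\geq 1$. After shrinking $J$, choose analytic bases of $W(\eps)$ and $W(\eps)^\perp$. Write the points of $W(\eps)$ as $x(\eps,s)$ with $s\in\R^d$. Consider the functions $x_i$, and the functions $x_j-x_i$ for edges $ij$, that are not identically zero on $J\times\R^d$. Group them into classes of constant multiples, with representatives $\rho_1,\ldots,\rho_r$. Then
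\[
x^m=\sum_l\rho_l^m\,y_{l,m},\qquad C_m(x)=\sum_l\rho_l^m\,w_{l,m}
\]
with constant vectors $y_{l,m},w_{l,m}\in\R^n$. The $i$th entry of $y_{l,m}$ is $c^m$ if $x_i=c\rho_l$, and is zero otherwise. The $i$th entry of $w_{l,m}$ is the sum of $c_{ij}^m$ over the neighbors $j$ with $x_j-x_i=c_{ij}\rho_l$. Let $K$ be spanned by the entries of the basis of $W(\eps)^\perp$ and their products with $\eps$. For large $m$, Lemma~\ref{high} gives
\begin{equation}\label{split}
g_my_{l,m}+\eps h_mw_{l,m}\in W(\eps)\qquad\text{for all $l$ and all $\eps\in J$.}
\end{equation}

Case 1: Assume that $\hat g$ is not a polynomial. Take a large $m$ with $g_m\ne0$. Let $d'$ be the number of classes that contain some $x_i$. The corresponding vectors $y_{l,m}$ have disjoint nonempty supports. So the corresponding vectors in (\ref{split}) are independent for all but finitely many $\eps$, and $d\ge d'$. But $W(\eps)$ lies in the span of the $y_{l,1}$, which has dimension $d'$. So $W(\eps)$ is constant, a contradiction.

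In the remaining cases we take a large $m$ with $g_m=0\ne h_m$. By (\ref{split}), every $W(\eps)$ contains the span $W'$ of the $w_{l,m}$.

Case 2: Assume that $m$ is odd. If $x\in W(\eps)$ is orthogonal to $W'$, then
\[
0=x\cdot C_m(x)=-\sum_{\text{edges }ij}(x_j-x_i)^{m+1},
\]
so all entries of $x$ are equal. Hence $W(\eps)$ is $W'$ or $W'+\R(1,\ldots,1)$, a contradiction.

Case 3: Assume that $m$ is even. The vector $w:=\sum_lw_{l,m}$ is nonnegative. It is positive at both ends of every edge $ij$ for which $x_i(\eps,s)\not\equiv x_j(\eps,s)$. The complex Zariski closure $Y$ of the graph of $W(\eps)$ is irreducible, because this graph is an analytic arc. So $Y$ is a family and contains a point $(W_0,0)$. Algebraic conditions that hold on the arc hold on $Y$. Hence $W_0$ contains $w$ and is invariant under $C_m$ and $x\mapsto x^{m_0}$. Also $w$ is positive at both ends of every edge with $x_i\not\equiv x_j$ on $W_0$.

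By Lemma~\ref{power}, $W_0$ is described by zero cells and $d$ blocks on which $x_i=\zeta_ia_A$, where the $\zeta_i$ are roots of unity. If there were zero cells, one of them would be adjacent to a block, and $w$ would be positive there. So there are none. Unless $W_0$ is the diagonal, each block meets an edge with $x_i\not\equiv x_j$ on $W_0$. Then $w$ is nonzero and nonnegative on the block, so the $\zeta_i$ in the block are equal. Thus $W_0$ is a synchrony subspace. By Theorem~\ref{poly}(1) it is exo-balanced, and so it is $C_{m_0}$-invariant. Lemma~\ref{ift}, with $p=g_{m_0}x^{m_0}$ and $q=h_{m_0}x^{m_0}$, shows that $Y$ is constant. This is again a contradiction.
\end{proof}

\subsection{The Invariant Subspaces of One Vector Field}

We can now combine these results with Theorem~\ref{poly}.

\begin{thm}\label{main}
Let $g,h:\R^k\to\R^k$ be smooth, with $h$ nonconstant. Assume one of the following:
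\begin{enumerate}
\item[(A)] $g$ is rigid and free;
\item[(B)] $g$ is rigid and $(g,h)$ is not resonant;
\item[(C)] $k=1$, $\hat g$ is not affine, and $\hat g$ and $\hat h$ are not both polynomials.
\end{enumerate}
Then for every graph network $G$ there is a finite set $E_G\subset\R$ such that the following hold for each $\eps\notin E_G$ and each subspace $W$ of $V^n$.
\begin{enumerate}
\item If $h(0)\ne0$, then $W$ is $f^\eps$-invariant if and only if it is balanced.
\item If $h(0)=0$ and $g,h$ are not both odd, then $W$ is $f^\eps$-invariant if and only if it is exo-balanced, or $W=\{0\}$ and $g(0)=0$.
\item If $g,h$ are odd and $h$ is not a homogeneous polynomial, then $W$ is $f^\eps$-invariant if and only if it is exo-balanced or odd-balanced.
\item If $g$ is odd and $h$ is a homogeneous polynomial of odd degree $m\ge3$, then $W$ is $f^\eps$-invariant if and only if it is exo-balanced or $2^m$-balanced.
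\item If $g$ is odd and $h$ is linear, then $W$ is $f^\eps$-invariant if and only if it is exo-balanced or linear-balanced.
\end{enumerate}
\end{thm}

\begin{proof}
The set $X(\hat g,\hat h)$ has finitely many irreducible components. Each is a family or lies over a single value of $\eps$. So under (A) or (B), Propositions~\ref{free} and \ref{nonres} show that non-polydiagonal invariant subspaces occur for only finitely many $\eps$. Under (C) this is Proposition~\ref{scalar}. Put these values into $E_G$.

There are finitely many polydiagonal subspaces. Each is either invariant under both $g^\times$ and $C_h$, or $f^\eps$-invariant for at most one $\eps$. Add these single values to $E_G$. For $\eps\notin E_G$, the $f^\eps$-invariant subspaces are then exactly the polydiagonal subspaces invariant under both $g^\times$ and $C_h$.

A synchrony subspace is always $g^\times$-invariant. A nonzero matched subspace is $g^\times$-invariant exactly when $g$ is odd. The subspace $\{0\}$ is invariant under both maps exactly when $g(0)=h(0)=0$. So Theorem~\ref{poly} gives the list, once we identify the cases of its part (3) for smooth $h$. A smooth additive map is linear. If $h(2y)=\lambda h(y)$, then $h_m=0$ unless $2^m=\lambda$, so $\hat h$ has at most one term. The remainder $r=h-\hat h$ vanishes to infinite order at $0$ and satisfies $r(y)=\lambda^Nr(2^{-N}y)$ for all $N$. Hence $r=0$, and $h$ is a homogeneous polynomial of some degree $m$ with $\lambda=2^m$.
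\end{proof}

\begin{cor}\label{all}
Under the hypotheses of Theorem~\ref{main}, all $\eps$ outside a countable set satisfy its conclusion on all graph networks at once. If $g$ and $h$ are polynomials with algebraic coefficients, then every transcendental $\eps$ does.
\end{cor}

\begin{proof}
There are countably many graphs. In the polynomial case, the components of $X(\hat g,\hat h)$ are defined over the algebraic numbers. So are the linear equations in $\eps$ that express the invariance of a polydiagonal subspace. Hence $E_G$ can be chosen to consist of algebraic numbers.
\end{proof}

\begin{rem}
By Proposition~\ref{generic} there is an odd polynomial $g$ that is rigid and free. For a vector $v\ne0$, the map $g+v$ is also rigid and free. Apply Corollary~\ref{all} to the pairs
\[
(g+v,\ y+v),\qquad(g+v,\ y),\qquad(g,\ y+|y|^2y),\qquad(g,\ y).
\]
This gives one member of each of the four classes of \cite{NSS} that has, on every graph, only the invariant subspaces listed for its class in \cite[Theorem 5.2]{NSS}. In particular, the necessity statements of that theorem follow.
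\end{rem}

\begin{rem}
Suppose that $g$ and $h$ are odd, that $h\neq0$ is a polynomial, and that the terms of $\hat g$ of degree greater than $\deg h$ already satisfy the rigidity condition. Then every invariant subspace is polydiagonal by Lemma~\ref{uncoupled}, and every polydiagonal subspace is $g^\times$-invariant. So we can take $E_G=\{0\}$. An example is $g(x)=sx+x^3$ with $h(y)=y$, for every $s$.
\end{rem}

\section{Exceptional Invariant Subspaces}

The examples in this section show how far Theorem~\ref{main} can be pushed. The first shows that there is no $g$ in (A) for which ``all but finitely many $\eps$'' can be replaced by ``all $\eps\ne0$.''

\begin{example}
Let $g$ be smooth and not affine, and let $G$ be a single edge. Put $r(x):=g(2x)-2g(x)$ and $h(y):=(2r(y)+r(-y))/3$. Then $2h(x)-h(-x)=r(x)$, that is,
\[
g(2x)+h(-x)=2\big(g(x)+h(x)\big).
\]
So $\{(x,2x)\mid x\in V\}$ is $f^1$-invariant. If $h$ were constant, then $Dg(2x)=Dg(x)$ for all $x$, and $g$ would be affine. So $h$ is nonconstant, and it is odd when $g$ is odd.
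\end{example}

The next example shows that freeness cannot be removed from (A), and that polynomial pairs cannot be admitted in (C).

\begin{example}\label{quintic}
Let $k=1$, $g(x)=x^3+x^5$, and $h(y)=2y^3+y^5$. The map $g$ is rigid by Example~\ref{scalarEx}. Let $G$ be the complete multipartite graph $K_{1,1,10,8}$. Give the two single cells the values $a$ and $-a$. In the part of size ten, give five cells the value $b$ and five the value $-b$. Give the last eight cells the value $0$. This plane is odd-balanced, and so it is invariant. With $\xi:=a^2$ and $\eta:=b^2$, Equation~(\ref{couple}) gives the reduced system
\begin{align*}
\dot a&=a\big(\xi+\xi^2-2\eps(26\xi+30\eta)-50\eps(\xi+\eta)^2\big),\\
\dot b&=b\big(\eta+\eta^2-2\eps(6\xi+10\eta)-10\eps(\xi+\eta)^2\big).
\end{align*}
Therefore
\[
b\dot a-a\dot b=ab\,(1+\xi+\eta)\big(\xi-\eta-40\eps(\xi+\eta)\big).
\]
For $0<|\eps|<1/40$, the line through $(a,b)=(\sqrt{1+40\eps},\sqrt{1-40\eps})$ is invariant and not polydiagonal.
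\end{example}

The other two hypotheses of (C) are also needed. If $g$ is linear and $h$ is odd, then $\{x\mid\sum_ix_i=0\}$ is invariant for all $\eps$, and it is not polydiagonal for $n\ge3$. In higher dimensions, even a rigid non-polynomial $g$ is not enough.

\begin{example}
Let $k=3$, $g(u,v,w)=(v,w,\sin u)$, and $h(u,v,w)=(0,u,-v)$. To check rigidity, let $W\subseteq U^2$ be invariant under the Taylor terms of $g$, and write its points as $(u,v,w)\in(\C^2)^3$. The linear term permutes $u,v,w$ cyclically, so all three range over the same subspace $R\subseteq\C^2$. The cubic term gives $(0,0,u^3)\in W$ for $u\in R$. By Lemma~\ref{power}, $R$ is polydiagonal, and so it is spanned by cubes. Hence $W=R\times R\times R$, and $g$ is rigid.

On a single edge, consider the subspace $u_1=v_1=0$, $w_1=-\eps u_2$. On it we have
\[
\dot u_1=0,\qquad\dot v_1=w_1+\eps u_2=0,\qquad\dot w_1=-\eps v_2=-\eps\dot u_2.
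\]
So it is invariant, and it is not polydiagonal for any $\eps\ne0$.
\end{example}

\section{Application to van der Pol Networks}

Polynomial models of low degree are not free, but hypothesis (B) can be checked by hand. Consider
\begin{equation}\label{vdp}
\ddot u_i=\alpha(1-u_i^2)\dot u_i-u_i+\beta u_i^2+\eps\sum_{j\in N(i)}H(u_j-u_i).
\end{equation}
Here $k=2$, $g(u,v)=(v,\alpha v-u+\beta u^2-\alpha u^2v)$, and $h(u,v)=(0,H(u))$. The systems in \cite[Section 7]{NSS} have this form, with $H$ a polynomial of degree at most three.

\begin{prop}
If $\alpha\ne0$ and $H$ is smooth and nonconstant, then System~$(\ref{vdp})$ satisfies hypothesis \textup{(B)} of Theorem~\ref{main}.
\end{prop}

\begin{proof}
Let $W\subseteq U^2$ be invariant under the Taylor terms of $g$, and write its points as $(u,v)\in\C^2\times\C^2$. Put $R:=\{y\mid(0,y)\in W\}$. The linear term $M(u,v)=(v,\alpha v-u)$ shows that $R\times R\subseteq W$. The cubic term shows that $u^2v\in R$ for $(u,v)\in W$. So $R$ is closed under cubes and is polydiagonal by Lemma~\ref{power}. We claim that $W=R\times R$. This is clear if $R=\C^2$.

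If $y_i=0$ on $R$, then $u_i^2v_i=0$ on $W$. The projection of $W$ to cell $i$ then lies in a coordinate axis. Neither axis is $M$-invariant, so this projection is zero. This proves the claim when $R$ is zero or an axis. If $R$ is spanned by $y=(1,\sigma)$ with $\sigma=\pm1$, then $u_1^2v_1=\sigma u_2^2v_2$ on $W$. Replace $(u,v)$ by $(u+sy,v+ty)$ and compare the coefficients of $st$. This gives $u_1=\sigma u_2$ on $W$, and applying $M$ gives $v_1=\sigma v_2$. The claim follows, so $g$ is rigid.

If $(g,h)$ is resonant, then $[\Phi,g]$ or $[\Phi,g]_0$ has a constant first component and a second component that depends only on $u$. For $[\Phi,g]_0$, the terms in $u^2v$ give $\Phi_{12}=\Phi_{22}=0$. The first component is then $\Phi_{21}u-\Phi_{11}v$, so $\Phi=0$. For $[\Phi,g]$, the first component gives $\Phi_{12}=\Phi_{21}=0$ and $\Phi_{11}=\Phi_{22}$. The coefficient of $u^2v$ in the second component is then $-2\alpha\Phi_{11}$, so again $\Phi=0$. Hence the pair is not resonant.
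\end{proof}

\begin{example}
Let $\alpha=2$, $\beta=0$ and $\eps=\pi$. By Corollary~\ref{all}, for $H(u)=u$ the invariant subspaces on every graph are exactly the exo-balanced and linear-balanced ones. For $H(u)=u^3$ they are the exo-balanced and $8$-balanced ones. The latter include the subspace of Example~\ref{eight}, which is invariant under none of the four classes of \cite{NSS}.

Exceptional strengths do occur. Let $H(u)=u$, and let $\psi$ be an eigenvector of the graph Laplacian with eigenvalue $\lambda>0$. For $\eps=-1/\lambda$, the line $u\in\R\psi$, $\dot u=0$ consists of equilibria and is not polydiagonal.
\end{example}

\section{Conclusion}

The balance conditions of \cite{NSS} were introduced to describe what all the vector fields of a class have in common. Theorem~\ref{main} shows that, with one added condition for homogeneous coupling, they give all the invariant subspaces of an individual vector field. For $g$ outside a set of infinite codimension, no choice of graph and nonconstant smooth coupling function can spoil this at more than finitely many coupling strengths.

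Our hypotheses are sufficient, and we have not characterized all the pairs $(g,h)$ for which the conclusion holds. For scalar analytic cells with $g$ not affine, the pairs left open are polynomial pairs in which $g$ is not rigid, or in which the pair is resonant and $g$ is not free. Example~\ref{quintic} shows that some of these are true exceptions. It would be interesting to determine all of them, and to bound the size of $E_G$ in terms of the graph.

\end{document}
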